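\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}
\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Emin}{E_{\mathrm{min}}}
\newcommand{\Gmin}{G_{\mathrm{min}}}
\newcommand{\EGP}{E_{\mathrm{GP}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Existence, maximal mass and orbital stability of dark--bright solitons to one dimensional Gross--Pitaevskii systems}
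\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dark--bright solitons of the one dimensional Gross--Pitaevskii system, with coupling constants $\alpha>0$ and $\beta\in\R$, as energy minimizers at fixed dark momentum and fixed bright mass. We prove that minimizers exist for all momenta in $(0,\pi/2)$ and all masses if, and only if, $\beta\le\alpha^2$. For $\beta>\alpha^2$ there is a maximal mass, of exact order $(\beta(\beta-\alpha^2))^{-1/2}$ in $\beta$. This extends a theorem of L\'opez--Mart\'inez in the first regime and corrects it in the second. Minimizers are unique for almost every value of the constraints. We also construct orbitally stable solitons at fixed total momentum, and we prove the stability of the explicit dark--bright solitons of the Manakov system and of the miscible regime.
\end{abstract}

\noindent{\em Keywords:} Gross--Pitaevskii system, dark--bright solitons, normalized solutions, orbital stability, symmetric decreasing rearrangements.

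\section{Introduction}

This paper deals with solitary waves of the system
\begin{equation}\label{GPS}
\begin{cases}
i\partial_t\Psi=\partial_{xx}\Psi+(1-|\Psi|^2-\alpha|\Phi|^2)\Psi,\\
i\partial_t\Phi=\partial_{xx}\Phi-(\alpha|\Psi|^2+\beta|\Phi|^2)\Phi,
\end{cases}\qquad (x,t)\in\R^2,
\end{equation}
where $\alpha>0$ and $\beta\in\R$. It models mixtures of two Bose--Einstein condensates, as well as pairs of coupled optical modes. The mixture is \emph{miscible} if $\beta>\alpha^2$ and \emph{immiscible} if $\beta<\alpha^2$. The choices $\beta=0$ and $\alpha=\beta=1$ give the Gross--Clark and the Manakov systems. A \emph{dark--bright soliton} is a solution
\[
\Psi=u(x-ct),\qquad \Phi=e^{i((\lambda+c^2/4)t-cx/2)}v(x-ct),
\]
with $v\not\equiv0$ real, and $|u|\to1$, $v\to0$ at infinity. Its profiles satisfy
\begin{equation}\label{TWS}
\begin{cases}
icu'+u''+(1-|u|^2-\alpha v^2)u=0,\\
-v''=(\lambda-\alpha|u|^2-\beta v^2)v.
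\end{cases}
\end{equation}

Explicit solitons are known for the Manakov system \cite{SK,BA} and, with one mass for each speed, for some other couplings \cite{YTKF}. The case $\beta=0$ was studied in \cite{Maris,Alhelou}. The work closest to ours is that of L\'opez--Mart\'inez \cite{LM}, who minimizes the energy at fixed momentum $q\in(0,\pi/2)$ of $u$ and fixed mass $m$ of $v$. His main theorem asserts that a minimizer exists if $\beta\geq\alpha^2$ and one of two smallness conditions holds. He leaves open the necessity of these conditions, the immiscible regime, and orbital stability, even for the Gross--Clark and Manakov systems. More recently, Kowalczyk, Mederski and Miranda \cite{KMM} solved the Cauchy problem in the energy space and proved the stability of the waves with $v\equiv0$. They pose as an open problem the stability of waves with $v\not\equiv0$ for $\alpha>1$, $\beta>\alpha^2$, and in particular of the explicit ones.

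We show that no smallness condition is needed when $\beta\le\alpha^2$. When $\beta>\alpha^2$ the picture differs from the one stated in \cite{LM}: the dark component can only trap a bounded amount of mass, much as a nucleus binds a bounded charge in Thomas--Fermi--von Weizs\"acker theory \cite{BBL}. We bound the maximal mass from above and below by quantities of the same order in $\beta$. We then prove generic uniqueness of minimizers, and orbital stability for a two parameter family of solitons. The explicit waves just mentioned turn out to be stable at every speed.

Our approach starts by eliminating the phases. This leaves a problem for the moduli which covers both the dark momentum and the conserved total momentum; a related passage between two variational problems is used for Schr\"odinger--KdV systems in \cite{AA}. As in \cite{LM}, compactness comes from rearrangements. As in \cite{BBL}, we relax the mass constraint to an inequality. Mass can then be lost only if $\lambda=\alpha$, and we decide when this happens by ODE arguments. Stability follows by the method of Cazenave and Lions \cite{CL}.

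Section~\ref{sec:results} contains the statements, and Section~\ref{sec:rearr} a lemma on rearrangements. Section~\ref{sec:ode} is devoted to monotone solutions of \eqref{TWS}, and Section~\ref{sec:comp} to minimizing sequences. The theorems are proved in Section~\ref{sec:proofs}. The Appendix shows that the admissible masses need not form an interval.

\medskip
\noindent{\bf Notation:} Integrals are over $\R$ unless otherwise indicated, $\|\cdot\|_r$ is the norm of $L^r(\R)$, and $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. We always write $\rho=|u|$ and $\eta=1-\rho^2$. When $\beta>\alpha^2$, we set
\[
\delta=1-\frac{\alpha^2}{\beta},\qquad M=\frac{\alpha}{\beta\sqrt\delta}=\frac{\alpha}{\sqrt{\beta(\beta-\alpha^2)}}.
\]

\section{Functional setting and main results}\label{sec:results}

Let $\cE=\{u\in H^1_{\rm loc}(\R;\C):u',\,1-|u|^2\in L^2\}$. Its elements are bounded, and $|u|\to1$ at infinity. On $\cE\times H^1(\R;\C)$ we consider the energy
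\[
E(u,\Phi)=\int\Big(\frac12|u'|^2+\frac12|\Phi'|^2+\frac14\eta^2+\frac\beta4|\Phi|^4-\frac\alpha2\eta|\Phi|^2\Big).
\]
If $u=\rho e^{i\theta}$ does not vanish, its momentum is $Q(u)=\frac12\int\eta\theta'$. In general, $u$ has a lifting on $\{|x|\ge R\}$ for large $R$, and the untwisted momentum of \cite{BGSS} is
\[
[Q](u)=\frac12\int_{-R}^R\langle iu',u\rangle+\frac{\theta(R)-\theta(-R)}2+\frac12\int_{|x|>R}\eta\theta'\ \in\R/\pi\Z .
\]
It does not depend on $R$, and it equals $Q(u)$ modulo $\pi$ if $u$ does not vanish. The total momentum is $\cP(u,\Phi)=[Q](u)+\frac12\int\langle i\Phi',\Phi\rangle$. For $q,P\in(0,\pi/2]$ and $m>0$, let
\begin{align*}
\Emin(q,m)&=\inf\{E(u,v):\ v\text{ real},\ [Q](u)=q,\ \|v\|_2^2=m\},\\
\Gmin(P,m)&=\inf\{E(u,\Phi):\ \cP(u,\Phi)=P,\ \|\Phi\|_2^2=m\}.
\end{align*}
For $q<\pi/2$, the first problem has the same value and the same minimizers as the one in \cite{LM}, see Remark~\ref{rem:same}. Minimizers of the second one are called \emph{ground states}. By \emph{invariances} we mean translations and constant phase shifts of each component. We recall the scalar theory.

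\begin{theorem}[\cite{BGS,BGSS,dLGS}]\label{thm:scalar}
For $\vartheta\in(0,\pi/2]$, let $q(\vartheta)=\vartheta-\sin\vartheta\cos\vartheta$ and
\[
\bu_\vartheta(x)=\sin\vartheta\,\tanh\Big(\frac{x\sin\vartheta}{\sqrt2}\Big)-i\cos\vartheta .
\]
Up to invariances, $\bu_\vartheta$ is the only minimizer of $E(\cdot,0)$ subject to $[Q]=q(\vartheta)$. The minimum is $\EGP(q(\vartheta))=\frac{\sqrt8}3\sin^3\vartheta$.
\end{theorem}

In particular $\EGP'(q(\vartheta))=\sqrt2\cos\vartheta$, so $\EGP$ is concave, and $\frac35q\le\EGP(q)<1$.

A \emph{monotone soliton} is a solution $(u,v)\in\cE\times H^1(\R)$ of \eqref{TWS}, for some $c>0$ and $\lambda\in\R$, such that $0<|u|<1$, $v>0$, and $1-|u|$ and $v$ are even and nonincreasing in $[0,\infty)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\beta\in\R$, $q\in(0,\pi/2)$ and $m>0$.
\begin{enumerate}
\item If $\beta\le\alpha^2$, then $\Emin(q,m)$ is attained.
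\item If $\beta>\alpha^2$ and $m\le\sqrt8\,\EGP(q)M$, then $\Emin(q,m)$ is attained.
\item If $\beta>\alpha^2$ and $m>80(1+\alpha^{-1/2})M$, then $\Emin(q,m)$ is not attained. In fact, there is no monotone soliton of mass $m$, whatever its momentum.
\item Up to invariances, every minimizer is a monotone soliton with $0<c<\sqrt2\min|u|$ and $\lambda\le\alpha$. In cases \textup{(i)} and \textup{(ii)} one has $\lambda<\alpha$. If $\beta\ge0$, then $\lambda>\alpha c^2/2$.
\item For almost every $(q,m)$, there is at most one minimizer up to invariances.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.4 in \cite{LM} asserts the existence of a minimizer for $\beta\ge\alpha^2$ under either of the conditions
\[
\text{(H1)}\ \ \beta>\alpha^2,\ \ \Emin(q,m)<\delta\frac{\sqrt8}3,\qquad\quad
\text{(H2)}\ \ \Emin(q,m)+\frac{\alpha m}2<\frac{\sqrt8}3 .
\]
Item (iii) shows that neither condition is sufficient. Indeed, $\Emin(q,m)\le\EGP(q)$ by Lemma~\ref{lem:red}. Hence (H1) holds for small $q$ and all $m$. Likewise, (H2) holds for small $m$ and all $\beta$, whereas $M\to0$ as $\beta\to\infty$. The gap in \cite{LM} lies in the proof of strict subadditivity, Theorem 2.3(v), where Lemma 4.5, proved for positive momentum, is applied with zero momentum.
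\end{remark}

One might expect (ii) and (iii) to merge into a single threshold. This is false in general.

\begin{proposition}\label{prop:gap}
Let $q\in(0,\pi/2)$ satisfy $\EGP'(q)\le1/5$, and let $\beta=10\alpha^2/9$. If $\alpha$ is small enough, the set of masses $m$ for which $\Emin(q,m)$ is attained is not an interval.
\end{proposition}

We turn to the dynamics. For $\beta\ge0$, it is proved in \cite[Theorem 2.1 and Section 4]{KMM} that \eqref{GPS} is globally well posed in $\cE\times H^1(\R;\C)$, that solutions are continuous in time with values in $L^\infty\times H^1$, and that $E$, $\cP$ and $\|\Phi\|_2^2$ are conserved. (The system there differs from \eqref{GPS} by a factor $e^{-it}$ in $\Phi$.) We use the distance
\[
d\big((u,\Phi),(\tilde u,\tilde\Phi)\big)=|u(0)-\tilde u(0)|+\|u'-\tilde u'\|_2+\big\||u|^2-|\tilde u|^2\big\|_2+\|\Phi-\tilde\Phi\|_{H^1}.
\]
A set $\cK$ is \emph{orbitally stable} if for every $\eps>0$ there is $\eps'>0$ such that every solution $U$ with $d(U(0),\cK)<\eps'$ satisfies $\inf_\gamma d(\gamma U(t),\cK)<\eps$ for all $t\in\R$, where $\gamma$ runs over the invariances. A single wave $V$ is orbitally stable if $\{V\}$ is.

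\begin{theorem}\label{thm:stab}
Let $\alpha>0$, $\beta\ge0$, $P\in(0,\pi/2)$ and $m>0$. Assume that
\begin{equation}\label{S}
\beta\le\alpha^2,\qquad\text{or}\qquad \beta>\alpha^2\ \text{ and }\ m\le\frac{\beta}{\alpha+\beta}PM.
\end{equation}
\begin{enumerate}
\item Ground states exist. Up to invariances, they have the form $(u,e^{-icx/2}v)$, where $(u,v)$ is a monotone soliton of speed $c$ that minimizes $\Emin(P-cm/4,m)$.
\item The set of ground states with even moduli is orbitally stable.
\item Except for at most countably many $(P,m)$, there are finitely many ground states up to invariances, and each of them is orbitally stable. For almost every $(P,m)$ there is exactly one.
\end{enumerate}
\end{theorem}

For the explicit solitons there are no exceptions.

\begin{theorem}\label{thm:explicit}
Let $\alpha>0$, $\beta\ge0$, and let $K\ge1$ satisfy $K>\alpha$ and $(\alpha-1)K=\beta-\alpha$. For $\vartheta\in(0,\pi/2]$, set $b=\sqrt{1-\alpha/K}$ and
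\[
u(x)=\bu_\vartheta(bx),\qquad v=\sqrt{(1-|u|^2)/K},\qquad c=\sqrt2\,b\cos\vartheta,\qquad\lambda=\alpha-\tfrac12b^2\sin^2\vartheta .
\]
Then $(u,v)$ solves \eqref{TWS}, and $(u,e^{-icx/2}v)$ is, up to invariances, the only ground state with its total momentum and mass. It is orbitally stable.
\end{theorem}

For $\alpha=\beta=1$, any $K>1$ is allowed, and we obtain the whole Manakov family of \cite{SK,BA}, stationary solitons included. For $\alpha>1$ and $\beta>\alpha^2$, the value $K=(\beta-\alpha)/(\alpha-1)$ is allowed, and we obtain the explicit family of the open problem in \cite[Remark 1.2 and Section 7]{KMM}. Negative speeds follow by reflection.

Some questions remain. We do not determine the admissible masses between the bounds in Theorem~\ref{thm:main}, nor whether the exceptional sets above are empty. We also make no claim on the stability of those minimizers of $\Emin$ that do not come from ground states.

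\section{Symmetric decreasing rearrangements}\label{sec:rearr}

For $0\le f\in H^1(\R)$, let $f^\star$ be the even function, nonincreasing in $[0,\infty)$, that is equimeasurable with $f$. We use the following facts, see \cite{LL}. Rearrangement commutes with increasing continuous functions vanishing at $0$, and it is a contraction in $L^2$. The Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities read
\[
\int fg\le\int f^\star g^\star,\qquad \cD(f):=\|f'\|_2^2-\|(f^\star)'\|_2^2\ge0 .
\]
Finally, if $\cD(f)=0$ and $(f^\star)'\ne0$ a.e., then $f$ is a translate of $f^\star$ \cite{BZ}.

The next lemma is in the spirit of \cite{BG}. Its proof counts preimages, as in \cite{Duff,Garrisi}.

\begin{lemma}\label{lem:rearr}
Let $f_k\ge0$ be bounded in $H^1(\R)$, with $\cD(f_k)\to0$. Up to translations and a subsequence, $f_k$ converges uniformly in $\R$.
\end{lemma}

\begin{proof}
We claim that if $f(x_1),f(x_3)\ge2a>0$ and $f(x_2)\le a$ for some $x_1<x_2<x_3$, then
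\begin{equation}\label{deficit}
\cD(f)\ge12a^4/\|f\|_2^2 .
\end{equation}
Since $\|(f^\star)'\|_2$ is lower semicontinuous, we may assume that $f$ is piecewise affine and compactly supported, with nonzero slopes in $\{f>0\}$. Let $\nu(s)=|\{f>s\}|$, and let $j(s)$ be the number of preimages of $s$. For all but finitely many $s\in(0,\max f)$ one has $|\nu'(s)|=\sum_{f(x)=s}|f'(x)|^{-1}$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\|f'\|_2^2\ge\int_0^{\max f}\frac{j^2}{|\nu'|},\qquad\|(f^\star)'\|_2^2=\int_0^{\max f}\frac4{|\nu'|}.
\]
Here $j\ge2$, and $j\ge4$ in $(a,2a)$. Thus $\cD(f)\ge12\int_a^{2a}|\nu'|^{-1}\ge12a^2/\nu(a)$, which gives \eqref{deficit}.

Translate $f_k$ so that $f_k(0)=\max f_k$, and fix $a>0$. For large $k$, \eqref{deficit} shows that if $f_k(x)\ge2a$, then $f_k>a$ between $0$ and $x$, so that $|x|\le\|f_k\|_2^2/a^2$. Hence any locally uniformly convergent subsequence converges uniformly.
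\end{proof}

\section{Properties of monotone solitons}\label{sec:ode}

Throughout this section $(u,v)$ is a monotone soliton, $u=\rho e^{i\theta}$, and
\[
n=v^2,\qquad m=\int n,\qquad\kappa=\alpha-\lambda,\qquad\sigma=-\frac{v'}v,\qquad I(\rho)=\int\frac{\eta^2}{\rho^2}.
\]
For nonvanishing $u\in\cE$, system \eqref{TWS} is equivalent to $\theta'=c\eta/(2\rho^2)$ together with
\begin{equation}\label{ODE}
\rho''=-2\rho\,W_s(\eta,n),\qquad v''=2v\,W_z(\eta,n)=(\kappa+\beta n-\alpha\eta)v,
\end{equation}
where
\[
W(s,z)=\frac{s^2}4-\frac{c^2}8\frac{s^2}{1-s}-\frac\alpha2sz+\frac\beta4z^2+\frac\kappa2z .
\]
In particular $Q(u)=cI(\rho)/4$, and $\rho',v'\to0$ at infinity. Direct computations give
\begin{gather}
\tfrac12(\rho')^2+\tfrac12(v')^2=W(\eta,n),\label{ham}\\
\eta''=-2|u'|^2-c^2\eta+2\rho^2(\eta-\alpha n),\label{eta}\\
\sigma'=\sigma^2-\kappa+\alpha\eta-\beta n.\label{sigma}
\end{gather}
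We have $\kappa\ge0$, since otherwise $v$ would be positive and concave near infinity, with limit zero. Differentiating \eqref{ODE} and applying the strong maximum principle, we get $\rho'>0>v'$ in $(0,\infty)$.

We may therefore define continuous functions $T,f$ in $[0,\eta(0)]$ and $g$ in $[0,n(0)]$, all vanishing at $0$, by
\[
n=T(\eta),\qquad\tfrac12(\rho')^2=f(\eta),\qquad\tfrac12(v')^2=g(n).
\]
The function $T$ is increasing and, by \eqref{ODE},
\begin{equation}\label{fg}
f'(s)=W_s(s,T(s)),\qquad g'(z)=W_z(T^{-1}(z),z).
\end{equation}
The following inequality, of Young type, decouples the two components.

\begin{lemma}\label{lem:box}
In $[0,\eta(0)]\times[0,n(0)]$ one has $W(s,z)\ge f(s)+g(z)$, with equality only if $z=T(s)$. Moreover, $c^2<2\rho(0)^2$, and $\lambda>\alpha c^2/2$ if $\beta\ge0$.
\end{lemma}

\begin{proof}
The function $s\mapsto W(s,z)-f(s)-g(z)$ has derivative $\frac\alpha2(T(s)-z)$, and it vanishes at $T^{-1}(z)$ by \eqref{ham}. This proves the first assertion. In particular $W(\eta(0),0)>0$, that is, $c^2<2\rho(0)^2$. If $\beta\ge0$, then $\lambda m=\int((v')^2+\beta n^2+\alpha\rho^2n)>\alpha\rho(0)^2m$.
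\end{proof}

\begin{lemma}\label{lem:unique}
Two monotone solitons with the same values of $c$, $\kappa$, $I$ and $m$ have the same moduli.
\end{lemma}

\begin{proof}
We label them by $i=1,2$. Assume first that $(\eta_1,n_1)(x_1)=(\eta_2,n_2)(x_2)$ for some $x_1,x_2\ge0$. Let
\[
S_i=\int_{x_i}^\infty\Big(\tfrac12(\rho_i')^2+\tfrac12(v_i')^2+W(\eta_i,n_i)\Big).
\]
By Lemma~\ref{lem:box} for the first soliton,
\[
S_2\ge\int_{x_2}^\infty\Big(\tfrac12(\rho_2')^2+f_1(\eta_2)+\tfrac12(v_2')^2+g_1(n_2)\Big)\ge\int_{x_2}^\infty\Big(\sqrt{2f_1(\eta_2)}\,\rho_2'-\sqrt{2g_1(n_2)}\,v_2'\Big).
\]
The last integral depends only on the endpoints of the path, so it equals $S_1$. By symmetry, equality holds throughout. Hence $\rho_2'=\sqrt{2f_1(\eta_2)}$ and $v_2'=-\sqrt{2g_1(n_2)}$ in $[x_2,\infty)$. The two solutions of \eqref{ODE} thus have the same Cauchy data at $x_1$ and $x_2$. Being even, they coincide.

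Otherwise the graphs of $T_1$ and $T_2$ meet only at the origin. We may assume that $T_1<T_2$ and $T_1^{-1}>T_2^{-1}$ at all positive points of their common domains. By \eqref{fg}, $f_1>f_2$ and $g_2>g_1$ there. Thus $\eta_1-\eta_2$ and $n_2-n_1$ have negative derivative at each of their zeros in $[0,\infty)$. If one of these two functions is positive at $x$, it is therefore positive in $[0,x]$. At every $x$ one of them is positive, since $\eta_1\le\eta_2$ implies $n_1=T_1(\eta_1)<T_2(\eta_1)\le n_2$. Letting $x\to\infty$, we find that $\eta_1>\eta_2$ everywhere or $n_2>n_1$ everywhere. This contradicts the equality of the values of $I$ and $m$.
\end{proof}

\begin{lemma}\label{lem:max}
If $\beta\ge\alpha^2$, then $\eta\ge\alpha n$. If $\beta\le\alpha^2$, then $\kappa>0$.
\end{lemma}

\begin{proof}
For $\beta>0$, let $\tau=\min\{\alpha,\beta/\alpha\}$ and $y=\eta-\tau n$. By \eqref{eta}, $\eta''\le2\rho^2y$. By \eqref{ODE} and $\kappa\ge0$, $n''\ge-2\alpha ny$. Hence $y''\le2(\rho^2+\alpha\tau n)y$, so $y$ has no negative minimum, and $y\ge0$. This proves the first assertion. It also gives $\alpha\eta\ge\beta n$ for $0<\beta\le\alpha^2$, an inequality that is trivial for $\beta\le0$. If $\kappa$ were zero, $v$ would then be concave in $\R$, which is impossible.
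\end{proof}

The next result is the source of the maximal mass.

\begin{proposition}\label{prop:upper}
Let $\beta>\alpha^2$ and $N=\int\eta$. Then
\begin{equation}\label{upper}
N\le\frac{40(1+\alpha^{-1/2})}{\sqrt\delta},\qquad(\beta+\alpha^2)m\le2\alpha N .
\end{equation}
In particular, $m\le80(1+\alpha^{-1/2})M$.
\end{proposition}

\begin{proof}
For $s\in(0,1)$, write $\omega(s)=\min_{z\ge0}W(s,z)=s^2h(s)$, where
\[
h(s)=\frac14-\frac{c^2}{8(1-s)}-\frac{(\alpha-\kappa/s)_+^2}{4\beta}.
\]
Since $\kappa\ge0$,
\[
h(s)\ge\frac\delta4-\frac{c^2}{8(1-s)},\qquad h'(s)\le-\frac{c^2}{8(1-s)^2}.
\]
Let $s_*\in(0,1)$ be the root of $h(s)=\delta s/16$, and set $s_*=0$ if there is none. We split $[0,\infty)$ according to the size of $\eta$.

\emph{The region $\eta\le s_*$.} If it is not empty, it is a half-line, on which \eqref{ham} gives $(\rho')^2+(v')^2\ge2h(s_*)\eta^2=\delta s_*\eta^2/8$. Hence $\eta\le\sqrt{8/(\delta s_*)}\,(\rho'-v')$. There $1-\rho\le s_*$ and, by Lemma~\ref{lem:max}, $v\le\sqrt{s_*/\alpha}$. So this region contributes at most $\sqrt{8/\delta}\,(1+\alpha^{-1/2})$ to $\int_0^\infty\eta$.

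\emph{The region $\eta>s_*$.} For $s>s_*$ we have $h(s)<\delta s/16$, and thus $\frac{c^2}{8(1-s)}\ge\frac{3\delta}{16}$. Consequently,
\[
-\sqrt{1-s}\,\omega'(s)=\sqrt{1-s}\,\big(-2sh-s^2h'\big)\ge-\frac{2\delta}{16}s^2+\frac{3\delta}{16}s^2=\frac\delta{16}s^2 .
\]
If $\alpha s\ge\kappa$, then $\omega'(s)=W_s(s,z)+\frac\alpha\beta W_z(s,z)$ for all $z$. If $\alpha s\le\kappa$, then $\omega'(s)\ge W_s(s,z)$ for $z\ge0$. Recall that $-v''/v=\sigma'-\sigma^2$. By \eqref{ODE}, the region is the union of at most two intervals, on each of which
\begin{equation}\label{head}
\rho''+k\rho(\sigma'-\sigma^2)\ge\frac\delta8\eta^2,
\end{equation}
with $k=\alpha/\beta\le1/\alpha$ on one and $k=0$ on the other. Let $[a,a+L]$ be contained in one of them, and let $\psi(x)=1-(x-a)/L$. Since $\rho',\sigma\ge0$ and $\rho\le1$, integration by parts yields
\[
\int_a^{a+L}\psi^2\rho''\le\frac2L,\qquad
\int_a^{a+L}\psi^2\rho(\sigma'-\sigma^2)\le\int_a^{a+L}\rho\Big(\frac2L\psi\sigma-\psi^2\sigma^2\Big)\le\frac1L .
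\]
Both $\psi$ and $\eta$ decrease, so the Chebyshev and Cauchy--Schwarz inequalities and \eqref{head} give
\[
\int_a^{a+L}\eta\le2\int_a^{a+L}\psi\eta\le2\Big(L\int_a^{a+L}\psi^2\eta^2\Big)^{1/2}\le\sqrt{\frac{32(2+k)}\delta}.
\]
This region thus contributes at most $(16+\sqrt{32/\alpha})/\sqrt\delta$. Adding the two contributions and using evenness, we obtain the bound on $N$.

Finally, Lemma~\ref{lem:max} gives $v''\le(\kappa+(\beta-\alpha^2)v^2)v$. We multiply by $-v'$ and integrate over $(x,\infty)$, for $x\geq0$, to get
\begin{equation}\label{sigmabound}
\sigma^2-\kappa\le\tfrac12(\beta-\alpha^2)n .
\end{equation}
By \eqref{sigma}, $0\le\sigma(x)\le\int_0^x\big(\alpha\eta-\frac12(\beta+\alpha^2)n\big)$. Letting $x\to\infty$ completes the proof.
\end{proof}

For $\beta>\alpha^2$ we may now integrate \eqref{eta}, which gives
\begin{equation}\label{Nid}
\Big(1-\frac{c^2}2\Big)N=\int|u'|^2+\int\eta^2-\alpha\int\eta n+\alpha m .
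\end{equation}

\begin{lemma}\label{lem:lower}
Let $\beta>\alpha^2$, $\kappa=0$ and $Q(u)\le\pi/2$. Then $c^2<2\delta$ and $m>\sqrt8\,\EGP(Q(u))M$.
\end{lemma}

\begin{proof}
By \eqref{sigmabound}, $\sigma\to0$ at infinity, so integrating \eqref{sigma} gives $\beta m>\alpha N$. In particular $\alpha m>(1-\delta)N$. Testing the equation for $v$ with $v$, we get $\beta\int n^2\le\alpha\int\eta n$. By the Cauchy--Schwarz inequality, $\alpha\int\eta n\le(1-\delta)\int\eta^2$. Hence \eqref{Nid} and Theorem~\ref{thm:scalar} yield
\[
\Big(\delta-\frac{c^2}2\Big)N>\int|u'|^2+\delta\int\eta^2=\sqrt{8\delta}\,E\big(u(\cdot/\sqrt{2\delta}),0\big)\ge\sqrt{8\delta}\,\EGP(Q(u)).
\]
Both assertions follow, since $m>\alpha N/\beta$.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:comp}

Let $\cA$ be the set of pairs of nonnegative functions $(\rho,v)$ with $1-\rho,\,v\in H^1(\R)$. If $\rho(x_0)=0$, then $\rho(x)^2\le\|\rho'\|_2^2|x-x_0|$. Hence $I(\rho)=\infty$ exactly when $\rho$ has a zero. For $q>0$ and $\mu\ge0$, we define
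\[
F_{q,\mu}(\rho,v)=E(\rho,v)+\frac{2q^2}{I(\rho)+\mu},\qquad
e_\mu(q,m)=\inf\{F_{q,\mu}(\rho,v):(\rho,v)\in\cA,\ \|v\|_2^2\le m\},
\]
with $1/\infty=0$ and $1/0=\infty$. Since $\eta\le1$ and $\|v\|_4^4\le\|v\|_2^3\|v'\|_2$, for $\|v\|_2^2\le m$ we have
\begin{equation}\label{coercive}
E(\rho,v)\ge\tfrac12\|\rho'\|_2^2+\tfrac14\|\eta\|_2^2+\tfrac14\|v'\|_2^2-C(\alpha,\beta,m).
\end{equation}
As $|1-\rho|\le|\eta|$, energy bounds give bounds for $(1-\rho,v)$ in $H^1\times H^1$.

\begin{lemma}\label{lem:red}
For $q\in(0,\pi/2]$ and $m>0$, one has $\Emin(q,m)=e_0(q,m)$ and $\Gmin(q,m)=e_m(q,m)$. The moduli of the minimizers of $\Emin(q,m)$ and of $\Gmin(q,m)$ are exactly the minimizers of $e_0(q,m)$ and of $e_m(q,m)$, respectively, that have mass $m$.
\end{lemma}

\begin{proof}
Let $\mu=0$ for the first problem and $\mu=m$ for the second. Every admissible pair satisfies
\begin{equation}\label{CS}
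E(u,\Phi)\ge F_{q,\mu}(|u|,|\Phi|).
\end{equation}
This is clear if $u$ has a zero. Otherwise write $u=\rho e^{i\theta}$, and let $j=\langle i\Phi',\Phi\rangle/|\Phi|$, with $j=0$ where $\Phi=0$. Note that $j\equiv0$ in the first problem. Then $E(u,\Phi)=E(\rho,|\Phi|)+\frac12\int(\rho^2(\theta')^2+j^2)$. The number $\frac12\int(\eta\theta'+|\Phi|j)$ lies in $q+\pi\Z$, so its modulus is at least $q$. The Cauchy--Schwarz inequality gives \eqref{CS}.

Conversely, let $(\rho,v)\in\cA$ have mass $m$ and finite $F_{q,\mu}$. If $\rho>0$, set
\begin{equation}\label{lift}
c=\frac{4q}{I(\rho)+\mu},\qquad u=\rho e^{i\theta},\quad\theta'=\frac{c\eta}{2\rho^2},\qquad
\Phi=\begin{cases}v,&\mu=0,\\ e^{-icx/2}v,&\mu=m.\end{cases}
\end{equation}
If $\rho(x_0)=0$, set $\Phi=v$, $u=\rho$ for $x<x_0$, and $u=e^{2iq}\rho$ for $x>x_0$. In both cases $(u,\Phi)$ is admissible and gives equality in \eqref{CS}.

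Finally, if $\|v\|_2^2<m$, take $\phi\in H^1(\R)$ with $\|\phi\|_2^2=m-\|v\|_2^2$. The function $v_\eps=(v^2+\eps\phi(\eps\cdot)^2)^{1/2}$ has mass $m$, and $\limsup_{\eps\to0}E(\rho,v_\eps)\le E(\rho,v)$. So relaxing the mass constraint does not change the infimum.
\end{proof}

If $q<\pi/2$, $\rho>0$ and $v>0$, the equality case of the Cauchy--Schwarz inequality shows that, up to constant phases, \eqref{lift} is the only admissible pair with moduli $(\rho,v)$ giving equality in \eqref{CS}.

We shall also use the reflection $\tilde\rho=\min\{\rho,1/\rho\}$. It satisfies $I(\tilde\rho)=I(\rho)$, $|\tilde\rho'|\le|\rho'|$, $\tilde\eta\ge\eta$, and $\eta^2-\tilde\eta^2\ge(\rho-1)_+^3$. Therefore
\begin{equation}\label{reflect}
F_{q,\mu}(\rho,v)\ge F_{q,\mu}(\tilde\rho,v)+\tfrac14\int(\rho-1)_+^3 .
\end{equation}

\begin{proposition}\label{prop:comp}
Let $q,m>0$ and $\mu\ge0$, and let $(\rho_k,v_k)$ be a minimizing sequence for $e_\mu(q,m)$. Up to translations and a subsequence, it converges uniformly to a minimizer $(\rho,v)$, and $\|\rho_k-\rho\|_2\to0$.
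\end{proposition}

\begin{proof}
\emph{Step 1: uniform convergence.} Let $w_k=1-\tilde\rho_k\in[0,1]$. The pair $(1-w_k^\star,v_k^\star)$ is admissible, and rearrangement preserves $I$, $\|\eta\|_2$ and $\|v\|_4$. By \eqref{reflect} and minimality, the nonnegative quantities
\[
\int(\rho_k-1)_+^3,\qquad\cD(w_k),\qquad\cD(v_k),\qquad\int\tilde\eta_k^\star(v_k^\star)^2-\int\tilde\eta_kv_k^2
\]
tend to zero. The first limit and \eqref{coercive} give $\|\rho_k-\tilde\rho_k\|_\infty\to0$. By Lemma~\ref{lem:rearr}, along a subsequence, $w_k(\cdot+x_k)\to w$ and $v_k(\cdot+y_k)\to v$ uniformly. In particular $v_k^2(\cdot+y_k)\to v^2$ in $L^2$.

If $w=0$ or $v=0$, we can take $x_k=y_k$. Otherwise $\liminf\int\tilde\eta_k^\star(v_k^\star)^2>0$. Since $|x_k-y_k|\to\infty$ would imply $\int\tilde\eta_kv_k^2\to0$, the sequence $x_k-y_k$ is bounded. In all cases, after a common translation and an extraction, $(\rho_k,v_k)\to(\rho,v)$ uniformly, with $\rho\le1$ and $\|v\|_2^2\le m$.

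\emph{Step 2: no loss in the dark component.} We may assume that $\|\rho_k-\rho\|_2^2\to\ell$. The difference $\rho_k-\rho$ tends to zero uniformly and weakly in $L^2$, and $\rho\to1$ at infinity. Hence $\|\eta_k\|_2^2\to\|\eta\|_2^2+4\ell$ and, if $\rho>0$, $I(\rho_k)\to I(\rho)+4\ell$. The terms involving $v_k^2$ pass to the limit. By lower semicontinuity,
\begin{equation}\label{split}
e_\mu(q,m)\ge E(\rho,v)+\ell+\frac{2q^2}{I(\rho)+\mu+4\ell}.
\end{equation}
It suffices to prove that $\ell=0$, which is immediate if $I(\rho)=\infty$.

Assume that $\rho>0$ and $\ell>0$. Fix a nonzero $\chi\in C_c^\infty(\R;[0,1])$, and define $\hat\rho>0$ by $\hat\eta=\eps\chi(\cdot/L)$, where $L$ is determined by $I(\hat\rho)=4\ell$. Then $L$ is of order $\eps^{-2}$, and
\[
E(\hat\rho,0)-\ell=\frac12\int(\hat\rho')^2-\frac14\int\frac{\hat\eta^3}{\hat\rho^2}\le C\eps^4-\frac\eps C<0
\]
for small $\eps$. As $R\to\infty$,
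\[
F_{q,\mu}\big(\rho\,\hat\rho(\cdot-R),v\big)\to E(\rho,v)+E(\hat\rho,0)+\frac{2q^2}{I(\rho)+\mu+4\ell},
\]
which is smaller than $e_\mu(q,m)$ by \eqref{split}. This is a contradiction.
\end{proof}

In \cite{LM}, conditions (H1) and (H2) serve to keep the dark component away from zero. The first step of the next proof shows that $q<\pi/2$ is enough.

\begin{proposition}\label{prop:struct}
Let $q\in(0,\pi/2)$, $\mu\ge0$, $m>0$, and let $(\rho,v)\ne(1,0)$ minimize $e_\mu(q,m)$. Up to a translation, $\rho$ and $v$ are the moduli of a monotone soliton $(u,v)$ with
\[
c=\frac{4q}{I(\rho)+\mu},\qquad Q(u)=q-\frac{c\mu}4 .
\]
If $\|v\|_2^2<m$, then $\kappa=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $0<\rho\le1$.} The upper bound follows from \eqref{reflect}. Assume that $\rho(x_0)=0$, and let
\[
\rho_\eps=\big(\eps^2+(1-\eps^2)\rho^2\big)^{1/2},\qquad A_\eps=\int\frac{(\rho')^2}{\rho_\eps^2}.
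\]
Then $\eta_\eps=(1-\eps^2)\eta$ and $(\rho_\eps')^2\le(\rho')^2(1-\eps^2/\rho_\eps^2)$, so that
\[
E(\rho_\eps,v)\le E(\rho,v)+C\eps^2-\tfrac12\eps^2A_\eps .
\]
On each side of $x_0$, the function $\rho$ takes all values in $[0,1)$. Hence
\[
\sqrt{A_\eps I(\rho_\eps)}\ge\int\frac{|\rho'|\eta_\eps}{\rho_\eps^2}\ge2(1-\eps^2)\int_0^1\frac{1-s^2}{\eps^2+s^2}\,ds=\frac{\pi+o(1)}\eps .
\]
It follows that
\[
F_{q,\mu}(\rho_\eps,v)-F_{q,\mu}(\rho,v)\le\eps^2\Big(C-\Big(\frac12-\frac{2q^2}{\pi^2}-o(1)\Big)A_\eps\Big).
\]
If $x_1>x_0$ satisfies $\rho(x_1)=1/2$, then $\int_{x_0}^{x_1}|\rho'|/\rho_\eps\ge\int_0^{1/2}(\eps^2+s^2)^{-1/2}ds\to\infty$. Thus $A_\eps\to\infty$. Since $q<\pi/2$, this contradicts minimality.

\emph{Step 2: the equations.} If $v=0$, then $0\le\eta\not\equiv0$. A widely spread $\phi\ge0$ then satisfies $\int((\phi')^2-\alpha\eta\phi^2)<0$, and $(\rho,\eps\phi)$ is a better competitor. So $v\ne0$. The functional is smooth near $(\rho,v)$, and its value does not change if $v$ is replaced by $|v|$. The Lagrange multiplier rule gives \eqref{ODE}, with the stated value of $c$, and with $\kappa=0$ if the mass constraint is not active. Uniqueness for the Cauchy problem gives $v>0$. At a point where $\rho=1$ we would have $\rho''=\alpha v^2>0$, so $\rho<1$. We define $u$ as in \eqref{lift}.

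\emph{Step 3: symmetry.} The rearranged pair is a minimizer too, so it solves a system of the form \eqref{ODE} and is real analytic. The derivatives of its components therefore have only isolated zeros. Since $\cD(1-\rho)=\cD(v)=0$, the functions $1-\rho$ and $v$ are translates of their rearrangements, which are strictly decreasing in $(0,\infty)$. Equality in the Hardy--Littlewood inequality forces the two centers to agree.
\end{proof}

\begin{remark}\label{rem:same}
In \cite{LM} the infimum is taken over $0<|u|<2$, with the constraint $\frac12\int(1-\bar\rho^2)\theta'=q$, where $\bar\rho=1-|1-\rho|\le\rho$. The Cauchy--Schwarz inequality gives $E(u,v)\ge F_{q,0}(\bar\rho,|v|)$, with strict inequality unless $\rho\le1$. For $0<\rho\le1$, the constraint is just $Q(u)=q$. Replacing $\rho$ by $\max\{\tilde\rho,\eps\}$, we see that such functions suffice to compute $e_0(q,m)$. Hence the two infima agree. By Proposition~\ref{prop:struct}, so do the minimizers when $q<\pi/2$.
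\end{remark}

\begin{proposition}\label{prop:CL}
Let $\beta\ge0$, $P\in(0,\pi/2]$ and $m>0$. Assume that every minimizer of $e_m(P,m)$ has mass $m$ and is a translate of its rearrangement. Then the set $\cK$ of ground states with even moduli is nonempty, compact for $d$, and orbitally stable.
\end{proposition}

\begin{proof}
We first note that $[Q](u_k)\to[Q](u)$ whenever $u_k\to u$ locally uniformly, $u_k'\rightharpoonup u'$ in $L^2$, and $\eta_k\to\eta$ in $L^2$. Indeed, $\eta_k\to\eta$ uniformly, so the same $R$ can be used for all large $k$. Moreover, $\eta_k\theta_k'=-\langle iu_k',\eta_ku_k/|u_k|^2\rangle$, where the second factor converges in $L^2(|x|>R)$. In particular, $E$, $\cP$ and the mass are continuous for $d$.

Let $U_k=(u_k,\Phi_k)$ satisfy
\begin{equation}\label{almost}
E(U_k)\to\Gmin(P,m),\qquad\cP(U_k)\to P,\qquad m_k:=\|\Phi_k\|_2^2\to m .
\end{equation}
Let $P_k\to P$ be the distance from $\cP(U_k)$ to $\pi\Z$. As in \eqref{CS}, $F_{P_k,m_k}(|u_k|,|\Phi_k|)\le E(U_k)$. By \eqref{coercive}, the sequence $(|u_k|,\sqrt{m/m_k}\,|\Phi_k|)$ is then minimizing for $e_m(P,m)$, and $u_k'$, $\Phi_k'$ are bounded in $L^2$. By Proposition~\ref{prop:comp}, up to translations and a subsequence, $U_k\to U=(u,\Phi)$ locally uniformly, the derivatives converge weakly, $\eta_k\to\eta$ in $L^2$, and $(|u|,|\Phi|)$ minimizes $e_m(P,m)$. By assumption $\|\Phi\|_2^2=m$, so $\Phi_k\to\Phi$ in $L^2$. Therefore $\cP(U)=P$, and the potential terms of the energy converge. By lower semicontinuity, $U$ is a ground state and the derivatives converge strongly. Thus $d(U_k,U)\to0$, and after one more translation $U\in\cK$.

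If $U_k\in\cK$, the translations are bounded, since the functions $|\Phi_k|$ are even and nonincreasing in $[0,\infty)$, with mass $m$. Hence $\cK$ is compact. Finally, let $V_k$ be solutions with $d(V_k(0),\cK)\to0$, and let $t_k\in\R$. By the conservation laws, $U_k=V_k(t_k)$ satisfies \eqref{almost}. So $\inf_\gamma d(\gamma U_k,\cK)\to0$, which proves stability.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:comp}, $e_0(q,m)$ has a minimizer. Since $F_{q,0}(1,0)=\infty$, Proposition~\ref{prop:struct} shows that every minimizer comes from a monotone soliton with $Q(u)=q$ and mass at most $m$. In case (i), Lemma~\ref{lem:max} gives $\kappa>0$. In case (ii), so does Lemma~\ref{lem:lower}. In both cases the mass equals $m$, and Lemma~\ref{lem:red} yields a minimizer of $\Emin(q,m)$. Item (iv) follows from Lemma~\ref{lem:red}, Proposition~\ref{prop:struct}, Lemma~\ref{lem:box} and $\kappa\ge0$. Item (iii) then follows from Proposition~\ref{prop:upper}.

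We prove (v) for both variational problems at once. Let $e(q,m)=e_{\iota m}(q,m)$, with $\iota\in\{0,1\}$. If $(\rho,v)$ is a minimizer of mass $m$, the smooth function
\begin{equation}\label{touch}
(q',m')\mapsto F_{q',\iota m'}\big(\rho,\sqrt{m'/m}\,v\big)
\end{equation}
lies above $e$ and equals it at $(q,m)$. By \eqref{ODE}, its gradient at this point is
\begin{equation}\label{grad}
p(\rho,v)=\Big(c,\,-\frac\kappa2-\iota\frac{c^2}8\Big).
\end{equation}
This vector determines $c$, $\kappa$ and $I(\rho)=4q/c-\iota m$. By Lemma~\ref{lem:unique}, it determines $(\rho,v)$ up to translations. The function $e$ is upper semicontinuous, and monotone in each variable. Hence both of its partial derivatives exist almost everywhere. At such a point, $p(\rho,v)$ is the vector of these derivatives. So the moduli of a minimizer are unique up to translations, and its phases are given by \eqref{lift}.
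\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
\emph{Items \textup{(i)} and \textup{(ii)}.} When $\beta>\alpha^2$, condition \eqref{S} reads
\begin{equation}\label{S2}
P\ge\frac mM+m\sqrt\delta .
\end{equation}
We first check that $(1,0)$ does not minimize $e_m(P,m)$. Let $c_0=4P/m$, and let $0\le\phi\in C_c^\infty(\R)$ have mass $m$. Take $v_\eps=\sqrt\eps\,\phi(\eps\cdot)$ and $\eta_\eps=kv_\eps^2$, with $k>0$. Then
\[
F_{P,m}(\rho_\eps,v_\eps)-F_{P,m}(1,0)=\frac\eps4\|\phi\|_4^4\Big[\Big(1-\frac{c_0^2}2\Big)k^2-2\alpha k+\beta\Big]+O(\eps^2).
\]
If $\beta\le\alpha^2$, the bracket is negative for $k=\alpha$. If $\beta>\alpha^2$, we take $k=\beta/\alpha$. The bracket then equals $k^2(\delta-c_0^2/2)$, which is negative by \eqref{S2}.

By Proposition~\ref{prop:struct}, every minimizer thus comes from a monotone soliton with $P=Q(u)+cm/4$. We claim that $\kappa>0$. For $\beta\le\alpha^2$ this is Lemma~\ref{lem:max}. If $\beta>\alpha^2$ and $\kappa=0$, then Lemma~\ref{lem:lower} and $\sqrt8\,\EGP(q)\ge q$ give $Q(u)<m/M$ and $c<\sqrt{2\delta}$, which contradicts \eqref{S2}. Hence every minimizer has mass $m$, and Proposition~\ref{prop:CL} applies. The ground states are given by \eqref{lift}. The pair $(u,v)$ minimizes $\Emin(P-cm/4,m)$, since multiplying the second component of a better competitor by $e^{-icx/2}$ would lower $\Gmin(P,m)$.

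\emph{Item \textup{(iii)}.} Uniqueness almost everywhere was proved above, with $\iota=1$. Let $\cM$ be the set of even minimizers of $e_m(P,m)$, with the $H^1\times H^1$ topology for $(1-\rho,v)$. It is compact by Proposition~\ref{prop:CL}, and the map $p:\cM\to\R^2$ in \eqref{grad} is continuous and injective.

Suppose that $p(\cM)$ contains three noncollinear points. Choose $p_0\in\mathbb{Q}^2$ in the interior of their triangle. Comparison with the three functions \eqref{touch} shows that $(P,m)$ is a strict local maximum of $\zeta\mapsto\Gmin(\zeta)-p_0\cdot\zeta$. Any function has at most countably many strict local maxima. So, except for countably many $(P,m)$, the set $\cM$ is homeomorphic to a compact subset of $\R$. We show that it is then finite.

Near each of its points, $\cM$ is identified with the set of even solutions $(\rho,v,\kappa)$ of the real analytic equations
\[
F_{P,m}'(\rho,v)+(0,\kappa v)=0,\qquad\|v\|_2^2=m,\qquad F_{P,m}(\rho,v)=\Gmin(P,m).
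\]
The derivative of the first equation with respect to $(\rho,v)$, from $H^1\times H^1$ to its dual, is a compact perturbation of
\[
\operatorname{diag}\big(-\partial_x^2+2-c^2,\,-\partial_x^2+\kappa\big).
\]
It is Fredholm, because $c^2<2$ and $\kappa>0$. By Lyapunov--Schmidt reduction, $\cM$ is locally homeomorphic to a real analytic subset of a finite dimensional space. By a theorem of Sullivan \cite{Sullivan}, such a set is locally a cone over a compact polyhedron of even Euler characteristic. Thus $\cM$ is locally connected, so it is a finite union of points and compact intervals. At an endpoint of an interval, the polyhedron would be a single point. Hence $\cM$ is finite.

Each element of $\cM$ corresponds to one ground state up to invariances. Distinct elements are at positive $L^\infty$ distance modulo translations, and the moduli of a solution are continuous in time with values in $L^\infty$. By (ii), a solution that starts close to one ground state therefore remains close to its orbit.
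\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The hypothesis on $K$ means that $b^2=1-\alpha/K=\alpha-\beta/K$. Direct computations show that $(u,v)$ solves \eqref{TWS}, that $-v''+\kappa v=Kb^2v^3$, and that the mass and total momentum of $(u,e^{-icx/2}v)$ are
\[
m=\frac{\sqrt8\sin\vartheta}{Kb},\qquad P=q(\vartheta)+\frac{\sin\vartheta\cos\vartheta}K\in(0,\vartheta].
\]
We split the energy into two scalar problems, as is customary for synchronized solitons (compare \cite{Ohta}). Let $(\rho,w)\in\cA$ be any pair with $\|w\|_2^2\le m$, and let $r=PI(\rho)/(I(\rho)+m)\in[0,P]$, with $r=P$ if $I(\rho)=\infty$. Then
\begin{align*}
F_{P,m}(\rho,w)={}&\Big[\frac12\|\rho'\|_2^2+\frac{b^2}4\|\eta\|_2^2+\frac{2r^2}{I(\rho)}\Big]+\frac{2(P-r)^2}m\\
&+\Big[\frac12\|w'\|_2^2-\frac{Kb^2}4\|w\|_4^4\Big]+\frac\alpha{4K}\|\eta-Kw^2\|_2^2,
\end{align*}
where $r^2/I(\rho)=0$ if $\rho\equiv1$. By scaling, Theorem~\ref{thm:scalar} and the liftings in Lemma~\ref{lem:red}, the first bracket is at least $b\EGP(r)$. For $r=q(\vartheta)$, equality holds only for the translates of $|u|$. The second bracket is the energy of the focusing cubic equation. Over $w\ge0$ with $\|w\|_2^2\le m$, it is minimized exactly by the translates of $v$, see \cite[Chapter 8]{Cazenave}.

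It remains to minimize $\Theta(r)=b\EGP(r)+2(P-r)^2/m$. For $r=q(s)$,
\[
\frac m4\Theta'(r)=\varphi(s):=\frac{\sin\vartheta}K\cos s+q(s)-P,\qquad\varphi'(s)=\sin s\Big(2\sin s-\frac{\sin\vartheta}K\Big).
\]
Thus $\varphi$ first decreases and then increases in $[0,\pi/2]$. Moreover $\varphi(\vartheta)=0$ and, since $K\ge1$,
\[
\varphi(0)=\frac{\sin\vartheta\,(1-\cos\vartheta)}K-q(\vartheta)\le\sin\vartheta-\vartheta<0 .
\]
Hence $q(\vartheta)$ is the only minimum point of $\Theta$.

The pair $(|u|,v)$ gives equality in all these bounds. The term $\|\eta-Kw^2\|_2^2$ forces the two translations to agree. So the minimizers of $e_m(P,m)$ are exactly the translates of $(|u|,v)$. If $\vartheta<\pi/2$, the phases of a ground state are given by \eqref{lift}. If $\vartheta=\pi/2$, equality in \eqref{CS} makes the phases locally constant away from the zero of $u$, and $\cP=\pi/2$ forces a jump of $\pi$ there. In both cases the ground state is unique up to invariances. It is stable by Proposition~\ref{prop:CL}.
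\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Here $\delta=1/10$. Let $m=144/\alpha$, and let $\alpha\to0$. For $\|v\|_2^2=m$,
\[
\alpha\int\eta v^2\le\alpha m^{3/4}\|\eta\|_2\|v'\|_2^{1/2}\le C\alpha^{1/4}\big(\|\eta\|_2^2+\|v'\|_2^2+1\big).
\]
Hence $E(u,v)\ge(1-o(1))E(u,0)-o(1)$ uniformly, and so $\Emin(q,m)\to\EGP(q)$.

Suppose that $\Emin(q,m)$ has a minimizer $(u,v)$ along a sequence $\alpha\to0$. Then $E(u,0)\to\EGP(q)$. For $0<q'<q$,
\[
\EGP(q')\le F_{q',0}(\rho,0)=E(u,0)-c\,\frac{q^2-q'^2}{2q}.
\]
Letting $\alpha\to0$ and then $q'\to q$, we get $\limsup c\le\EGP'(q)\le1/5$. So eventually $c^2\le1/19$ and $E(u,0)<1$. By \eqref{upper}, $N\ge\frac{19}{18}\alpha m$, and \eqref{Nid} gives
\[
\frac{37}{36}\alpha m\le\Big(1-\frac{c^2}2\Big)N\le4E(u,0)+\alpha m<4+\alpha m .
\]
This contradicts $\alpha m=144$. Thus $\Emin(q,m)$ is not attained for small $\alpha$.

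On the other hand, fix $\alpha$ and a nonzero $\chi\in C_c^\infty(\R;[0,1])$. Take $\eta=\eps\chi(\cdot/L)^2$ and $v^2=\alpha\eta/\beta$, where $L$ is determined by $I(\rho)=4q/\sqrt{2\delta}$. As $\eps\to0$, the gradient terms tend to zero and
\[
F_{q,0}(\rho,v)\to\frac\delta4I(\rho)+\frac{2q^2}{I(\rho)}=\sqrt{2\delta}\,q=\frac q{\sqrt5}<\frac35q\le\EGP(q).
\]
For small $\alpha$, there is therefore $m'$ with $e_0(q,m')<e_0(q,m)$. A minimizer of $e_0(q,m')$ has some mass $m''>m$, and it also minimizes $e_0(q,m'')$. By Lemma~\ref{lem:red}, $\Emin(q,m'')$ is attained. Since all small masses are admissible by Theorem~\ref{thm:main}(ii), the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AA} J. Albert, J. Angulo Pava, Existence and stability of ground-state solutions of a Schr\"odinger--KdV system, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).
\bibitem{Alhelou} J. Alhelou, Mathematical and numerical analysis for a Gross--Clark--Schr\"odinger system, PhD thesis, Toulouse, 2021.
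\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys. 79 (1981).
\bibitem{BGS} F. B\'ethuel, P. Gravejat, J.-C. Saut, Existence and properties of travelling waves for the Gross--Pitaevskii equation, Contemp. Math. 473 (2008).
\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut, D. Smets, Orbital stability of the black soliton for the Gross--Pitaevskii equation, Indiana Univ. Math. J. 57 (2008).
\bibitem{BZ} J. E. Brothers, W. P. Ziemer, Minimal rearrangements of Sobolev functions, J. Reine Angew. Math. 384 (1988).
\bibitem{BG} A. Burchard, Y. Guo, Compactness via symmetrization, J. Funct. Anal. 214 (2004).
\bibitem{BA} Th. Busch, J. R. Anglin, Dark--bright solitons in inhomogeneous Bose--Einstein condensates, Phys. Rev. Lett. 87 (2001).
\bibitem{Cazenave} T. Cazenave, Semilinear Schr\"odinger equations, Courant Lecture Notes 10, AMS, 2003.
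\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982).
\bibitem{dLGS} A. de Laire, P. Gravejat, D. Smets, Minimizing travelling waves for the Gross--Pitaevskii equation on $\R\times\mathbb{T}$, arXiv:2202.09411.
\bibitem{Duff} G. F. D. Duff, Differences, derivatives, and decreasing rearrangements, Canad. J. Math. 19 (1967).
\bibitem{Garrisi} D. Garrisi, On the orbital stability of standing-wave solutions to a coupled non-linear Klein--Gordon equation, Adv. Nonlinear Stud. 12 (2012).
\bibitem{KMM} M. Kowalczyk, J. Mederski, I. Miranda, Global well-posedness and orbital stability of the Gross--Pitaevskii branch in a coupled defocusing Schr\"odinger system, arXiv:2610.24261.
\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., AMS, 2001.
\bibitem{LM} S. L\'opez--Mart\'inez, Momentum--mass normalized dark--bright solitons to one dimensional Gross--Pitaevskii systems, arXiv:2508.19216.
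\bibitem{Maris} M. Mari\c{s}, Global branches of travelling-waves to a Gross--Pitaevskii--Schr\"odinger system in one dimension, SIAM J. Math. Anal. 37 (2006).
\bibitem{Ohta} M. Ohta, Stability of solitary waves for coupled nonlinear Schr\"odinger equations, Nonlinear Anal. 26 (1996).
\bibitem{SK} A. P. Sheppard, Yu. S. Kivshar, Polarized dark solitons in isotropic Kerr media, Phys. Rev. E 55 (1997).
\bibitem{Sullivan} D. Sullivan, Combinatorial invariants of analytic spaces, Proc. Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971.
\bibitem{YTKF} D. Yan, F. Tsitoura, P. G. Kevrekidis, D. J. Frantzeskakis, Dark--bright solitons and their lattices in atomic Bose--Einstein condensates, arXiv:1402.1895.
\end{thebibliography}

\end{document}
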